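# Counting lattice triangulations: renewal equations for strips of fixed width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(m,n)$ be the number of primitive lattice triangulations of an $m\times n$ rectangle, and let $\alpha_m=\lim_n f(m,n)^{1/n}$. We prove that $f(m,n)\sim C_m\alpha_m^n/\sqrt n$, with a complete asymptotic expansion, and that $\alpha_m$ and $C_m$ are computable in time polynomial in the number of digits. This holds for all $m\le6$ and for at least one $m$ in every interval $(M/2,M]$. Orevkov's convexity conjecture would imply it for all $m$. We find $C_2$ in closed form. For every $m$ we also prove a power bound on the rate of convergence of $f(m,n)^{1/n}$, which shows that all the numbers $\alpha_m$ are computable.

## 1. Introduction

A triangulation of a lattice polygon is *primitive* if its vertices lie in $\mathbb Z^2$ and its triangles have area $1/2$. Let $f(m,n)$ count the primitive triangulations of $[0,m]\times[0,n]$, and put
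$$c(m,n)=\frac{\log_2f(m,n)}{mn},\qquad c_m=\lim_{n\to\infty}c(m,n),\qquad \alpha_m=2^{mc_m},\qquad c=\lim_{m\to\infty}c_m .$$
Both limits exist and equal the corresponding suprema [2, Proposition 3.6].

One has $f(1,n)=\binom{2n}n$, so $c_1=2$. Orevkov [4] proved that $\alpha_2=(611+\sqrt{73})/36$, and he derived from a Fredholm equation an algorithm for $c_3$ which is polynomial in the number of digits. In [5] he treated the widths 4 and 5 by systems of integral equations. The results are
$$c_2=2.0525\ldots,\quad c_3=2.0838\ldots,\quad c_4=2.10392\ldots,\quad c_5=2.118014\ldots\tag{1}$$
Each of the widths 3, 4, 5 required its own equations and a numerical check of their solvability. The numbers $c_6$, $c_7$ and the subexponential factor of $f(m,n)$ were estimated in [5] only empirically. The best known bounds for $c$ are $c_5\le c\le2.777$ (see [5], [7]).

Call $m$ a *record* if $c_k<c_m$ for all $k<m$.

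**Theorem 1.** *Suppose that $m\le6$ or that $m$ is a record.*

*(a) There are constants $C_m>0$ and $\gamma_1,\gamma_2,\dots$ (depending on $m$) such that, for every $s$,*
$$f(m,n)=\frac{C_m\,\alpha_m^n}{\sqrt n}\Big(1+\frac{\gamma_1}n+\dots+\frac{\gamma_s}{n^s}+O(n^{-s-1})\Big).$$

*(b) The numbers $\alpha_m$ and $C_m$ can be computed to $N$ digits in time polynomial in $N$.*

*(c) One has $f(m,n-1)f(m,n+1)>f(m,n)^2$ for all sufficiently large $n$.*

The convexity conjecture [4, Conjecture 2.5] asserts that $f(m,n-1)f(m,n+1)\ge f(m,n)^2$ for all $m,n\ge1$, where $f(m,0)=1$. Part (c) confirms it for these $m$ and large $n$.

**Theorem 2.** *(a) For every integer $M\ge1$, the interval $(M/2,M]$ contains a record. Moreover, $c_m<c$ for every $m$.*

*(b) If the convexity conjecture is true, then every $m$ is a record.*

For $m=2$ we complete the asymptotics found in [4, Theorem 1].

**Theorem 3.** *One has*
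$$f(2,n)\sim\frac{4\,(19-\sqrt{73})}{\sqrt{\pi\,(25331-1841\sqrt{73})\,n}}\left(\frac{611+\sqrt{73}}{36}\right)^{\!n},\qquad\text{so that } C_2=0.2408\ldots$$

We do not prove Theorem 1 for every $m$. By Theorem 2(b), the convexity conjecture would suffice for this. The following weaker result holds for all widths unconditionally.

**Theorem 4.** *Let $\delta_m=3^{-m}/2$. For every $m$ there is an effective constant $K_m$ such that*
$$c(m,n)\le c_m\le c(m,n)+K_m\,n^{-\delta_m}\qquad\text{for all } n\ge 1.$$
*In particular, $c_m$ can be computed to within $\varepsilon$ in time polynomial in $1/\varepsilon$.*

The decomposition into tiles and the cutting along side-to-side edges (§2) come from [2] and [4]. The main new step is in §3, where we show that triangulations without such edges are exponentially rare. The passage from a gap of this kind to exact asymptotics (§4) follows the Ornstein–Zernike scheme for self-avoiding walks [3, Ch. 4]. The induction on the width in §3 is modelled on the HVZ theorem for many-particle systems [6, §XIII.5]. Theorem 3 is proved in §5, the width 6 is treated in §6, and Theorem 4 is proved in §7.

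Computer results enter the proofs only in Theorem 1 for $3\le m\le6$. They are the values (1) and the values of $f(6,n)$ in [4, Table 3].

## 2. Triangulations of strips of fixed width

Constants implied by $O(\cdot)$ may depend on the width.

### 2.1. Fronts and stacks

Let $I=[i,j]$ be an interval with integer endpoints and width $k=j-i\ge1$. A *profile* is a continuous function on $I$ which is affine between consecutive integers. A *front* is a profile whose graph is a union of segments with endpoints in $\mathbb Z^2$ (an admissible function in [4]). At integers, a front takes values in $\frac1{k!}\mathbb Z$. The group $\Gamma$ of affine functions with integer coefficients acts on fronts by addition. This action is induced by automorphisms of $\mathbb Z^2$.

For fronts $\varphi\le\psi$, a *stack* with bottom $\varphi$ and top $\psi$ is a primitive triangulation of the region between their graphs. Let $Z(\varphi,\psi)$ be the number of such stacks. The graphs meet only at lattice points or along lattice segments, so the region is a union of lattice polygons and $Z(\varphi,\psi)\ge1$. Also
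$$Z(\varphi,\psi)Z(\psi,\chi)\le Z(\varphi,\chi).$$
Hence $Z$ does not decrease when the region is enlarged.

A *tile* of a stack is either the union of two of its triangles with a common vertical side, or a triangle which belongs to no such pair. By [4, Lemma 2.1], a nonempty stack has a tile whose upper boundary lies on the top. Removing such tiles one at a time, we get fronts
$$\varphi=\chi_0\le\chi_1\le\dots\le\chi_N=\psi$$
with exactly one tile between $\chi_t$ and $\chi_{t+1}$. We fix one such sequence for each stack. The words "the first $N'$ tiles" refer to it.

For a fixed width, $Z(\varphi,\psi)$ can be computed in time polynomial in $\max(\psi-\varphi)$. Indeed, the inclusion–exclusion formula of [2, §2.2] and [4, Lemma 2.2] writes it as a signed sum of a bounded number of terms $Z(\varphi,\psi')$ with lower tops, and there are polynomially many fronts between $\varphi$ and $\psi$.

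For an integer $l$ with $i<l<j$, put $b_l(\varphi)=\varphi(l-1)-2\varphi(l)+\varphi(l+1)$. A front is *$N$-flat* if $|b_l(\varphi)|\le2N$ for all such $l$.

**Lemma 2.1.** *Let $N\ge1$.*

*(a) A stack with $N$ tiles has $\psi\le\varphi+N$. There are at most $2^{O(N)}$ such stacks with a given bottom.*

*(b) There are finitely many $N$-flat fronts modulo $\Gamma$. Each of them is within $O(N)$ of the affine function with the same values at $i$ and $j$.*

*(c) If $\varphi$ is not $N$-flat, there is an integer $l$, $i<l<j$, such that every stack with bottom $\varphi$ and top $\psi\le\varphi+N$ is the union of a stack on $[i,l]$ and a stack on $[l,j]$.*

*Proof.* (a) Vertical sections of a tile have length at most 1, so $0\le\chi_{t+1}-\chi_t\le1$. This leaves a bounded number of choices for $\chi_{t+1}$, and the pair $\chi_t,\chi_{t+1}$ determines the tile.

(b) Modulo $\Gamma$ we may assume that $\varphi(i)=0$ and $0\le\varphi(i+1)<1$. Then $\varphi=O(N)$, and both claims follow.

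(c) Take $l$ with $|b_l(\varphi)|>2N$. Since $0\le\chi_t-\varphi\le N$, we have $b_l(\chi_t)\ne0$. So every $\chi_t$ has a vertex on the line $x=l$. Each non-vertical edge of the stack lies on some $\chi_t$, hence no edge crosses this line. ∎

### 2.2. Rungs

A *rung* over $I$ is a lattice segment joining the lines $x=i$ and $x=j$ whose slope is in $\frac1k+\mathbb Z$. It is a primitive segment, and we regard it as a front. The group $\Gamma$ acts simply transitively on rungs. A stack is *free* if no rung cuts it into two nonempty stacks. If a free stack is cut along fronts, all the pieces are free.

The *sides* of a stack are the numbers $a=\psi(i)-\varphi(i)$ and $d=\psi(j)-\varphi(j)$. Let $h_k^*(a,d)$ count the stacks with sides $a,d$ whose bottom is a fixed rung and whose top is a rung. It is positive exactly when $a\equiv d \pmod k$. Let $h_k(a,d)$ count the nonempty free ones. Put
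$$H_k^*(u,v)=\sum h_k^*(a,d)u^av^d,\qquad H_k(u,v)=\sum h_k(a,d)u^av^d,\qquad\beta_k=\alpha_k^{-1/2}.$$
The rungs which occur as edges of a stack do not cross each other. Cutting along them gives
$$H_k^*=\frac1{1-H_k}.\tag{2}$$
A central symmetry preserves slopes and exchanges the sides, so $H_k$ and $H_k^*$ are symmetric in $u,v$.

**Lemma 2.2** (cf. [4, Lemma 3.1]). *The series $H_k^*(x,x)$ has radius of convergence $\beta_k$, and $H_k(\beta_k,\beta_k)\le1$.*

*Proof.* Inclusions of polygons give $f(k,n-1)\le h_k^*(n,n)\le f(k,n+1)$, so $h_k^*(n,n)^{1/n}\to\alpha_k$. By supermultiplicativity, $h_k^*(n,n)\le\alpha_k^n$. Therefore
$$h_k^*(a,d)^2=h_k^*(a,d)\,h_k^*(d,a)\le h_k^*(a+d,a+d)\le\alpha_k^{a+d}.$$
This gives the radius. By (2), $H_k(x,x)<1$ for $0\le x<\beta_k$, and we let $x\to\beta_k$. ∎

## 3. Free stacks are exponentially rare

### 3.1. Weights

A *weighting* of $[0,m]$ is a collection of positive numbers $u_l,v_l$, $1\le l\le m$. The *weight* of a stack on $I=[i,j]\subset[0,m]$ is
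$$\prod_{l=i+1}^j u_l^{\,g(l-1)}\,v_l^{\,g(l)},\qquad g=\psi-\varphi .$$
It is $\Gamma$-invariant. It is multiplicative when the stack is cut along a front, and also when it is cut along a vertical line as in Lemma 2.1(c). If $g$ is affine and the sides are $a,d$, the weight is $U_I^aV_I^d$, where $U_I,V_I>0$ depend only on $I$ and the weighting.

We call $m$ *tame* if there is a weighting such that
$$U_{[0,m]}=V_{[0,m]}=\beta_m\qquad\text{and}\qquad H_{|I|}^*(U_I,V_I)<\infty\ \text{ for all } I\subsetneq[0,m],$$
where $|I|$ is the width of $I$.

The *uniform* weighting $u_l=v_l=2^{-c_m/2}$ has $U_I=V_I=2^{-|I|c_m/2}$. So Lemma 2.2 shows that **every record is tame**.

In the next two lemmas we fix a weighting, an interval $I$ of width $k$, and a class $\mathcal C$ of stacks on $I$. We assume one of the following:

- **(A)** $\mathcal C$ is the class of all stacks, and $H_k^*(U_I,V_I)<\infty$;
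- **(B)** $\mathcal C$ is the class of free stacks, and $H_k(U_I,V_I)<\infty$.

**Lemma 3.1.** *For any fronts $\varphi,\psi$, the stacks in $\mathcal C$ with bottom $\varphi$ and top in $\psi+\Gamma$ have finite total weight.*

*Proof.* Fix a stack $T_-$ from some rung up to $\varphi$, and a stack $T_+$ from $\psi$ up to some rung. To a stack $T$ from $\varphi$ to $\psi+\gamma$ we associate the stack $T_-\cup T\cup(T_++\gamma)$ between two rungs. Its top determines $\gamma$, so the map is injective. It multiplies weights by a constant. This proves case (A).

If $T$ is free, the number of rungs among the edges of the new stack is at most some $K$ depending only on $T_\pm$. So in case (B) the new stacks have total weight at most $\sum_{s\le K}H_k(U_I,V_I)^s$. ∎

### 3.2. Induction on the width

Let $M_N$ be the supremum, over all fronts $\varphi$, of the total weight of the stacks in $\mathcal C$ with bottom $\varphi$ and $N$ tiles. We say that the class *decays* if $M_N=O(\kappa^N)$ for some $\kappa<1$.

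**Lemma 3.2.** *If the class of all stacks decays on every proper subinterval of $I$, then $\mathcal C$ decays.*

*Proof.* The numbers $M_N$ are finite by Lemma 2.1(a). Cutting off the first $N$ tiles gives $M_{N+N'}\le M_NM_{N'}$. Hence it suffices to find one $N\ge 1$ with $M_N<1$.

Suppose that $\varphi$ is not $N$-flat. By Lemma 2.1(a),(c), all stacks with bottom $\varphi$ and $N$ tiles split along one line $x=l$. The two parts have $N'$ and $N''$ tiles with $N'+N''\ge N$. So the total weight of these stacks is at most
$$\sum_{N'+N''\ge N}M'_{N'}M''_{N''},$$
where $M'$ and $M''$ refer to all stacks on $[i,l]$ and on $[l,j]$. By the hypothesis, we can fix $N$ so large that this sum is at most $1/2$ for every $l$. (If $k=1$, all fronts are flat, and we take $N=1$.)

Let $E_q$ be the supremum, over $N$-flat fronts $\varphi$, of the total weight of the stacks in $\mathcal C$ with bottom $\varphi$, with $qN$ tiles, and with an $N$-flat top. Lemmas 2.1(b) and 3.1 give $\sum_{q\ge0}E_q<\infty$.

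Now cut a stack in $\mathcal C$ with $nN$ tiles into blocks of $N$ tiles, with bottoms $\varphi_0,\dots,\varphi_{n-1}$. Either none of these fronts is $N$-flat, or there is a first $N$-flat one $\varphi_s$ and a last one $\varphi_t$. Therefore
$$M_{nN}\le2^{-n}+\sum_{0\le s\le t<n}2^{-s}\,E_{t-s}\,M_N\,2^{-(n-1-t)} .$$
Summing over $n$, we obtain $\sum_nM_{nN}\le2+4M_N\sum_qE_q<\infty$. So $M_{nN}<1$ for some $n\ge1$. ∎

Let $m\ge2$, $I=[0,m]$, $H=H_m$ and $\beta=\beta_m$. We introduce three more generating functions of free stacks, with $u,v$ marking the sides:

- $P$ counts those from the zero function to any rung;
- $Q$ counts those from a fixed rung to any element of $\Gamma$;
- $R$ counts those from the zero function to any element of $\Gamma$.

Central symmetry gives $Q(u,v)=P(v,u)$. Cutting a triangulated rectangle along all its rungs, we get
$$f(m,n)=\operatorname{coef}_{u^nv^n}\Big[R+\frac{PQ}{1-H}\Big].\tag{3}$$

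**Proposition 3.3.** *If $m\ge2$ is tame, there is $\beta'>\beta$ such that $H,P,Q,R$ converge for $|u|,|v|\le\beta'$. Moreover, $H(\beta,\beta)=1$.*

*Proof.* Take a weighting as in the definition of tameness. By Lemma 3.2 in case (A) and induction on the width, the class of all stacks decays on every proper subinterval of $[0,m]$. Since $H(\beta,\beta)\le1$, case (B) applies to $[0,m]$. Thus the free stacks decay.

A stack with sides $a,d$ counted by one of the four series has weight $\beta^{a+d}$. It has $m(a+d)$ triangles, hence at least $m(a+d)/2$ tiles. So the terms of total degree $s$ in each series, evaluated at $(\beta,\beta)$, have a sum which is exponentially small in $s$. This gives $\beta'$.

If $H(\beta,\beta)<1$, then by (2) the series $H_m^*(x,x)$ would converge at some $x>\beta$. This contradicts Lemma 2.2. ∎

## 4. Tame widths (proof of Theorem 1 for records, and of Theorem 2)

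### 4.1. The asymptotics

Let $m\ge2$ be tame. By Proposition 3.3, the numbers $p(a,d)=h_m(a,d)\beta^{a+d}$ form a probability distribution with exponential tails. The number $j=(d-a)/m$ is an integer on its support, and has mean zero by symmetry. Put
$$\mu=\sum p(a,d)\,a,\qquad\sigma^2=\sum p(a,d)\,j^2 .$$

**Proposition 4.1.** *Statements (a)–(c) of Theorem 1 hold for every tame $m$. For $m\ge2$,*
$$C_m=\frac{P(\beta,\beta)^2}{\sqrt{2\pi\mu\sigma^2}}.\tag{4}$$

*Proof.* The case $m=1$ follows from Stirling's formula, so let $m\ge2$.

(a) All monomials $u^av^d$ of $H$ and of $PQ$ have $a\equiv d\pmod m$. Replace each of them by $\beta^{a+d}z^ae^{ij\theta}$, and denote the resulting functions by $\hat H(z,\theta)$ and $\hat N(z,\theta)$. They are analytic in a neighborhood of $\{|z|\le1,\ \theta\in\mathbb R\}$. By (3) and Proposition 3.3,
$$f(m,n)\alpha_m^{-n}=\frac1{2\pi}\int_{-\pi}^{\pi}\operatorname{coef}_{z^n}\frac{\hat N(z,\theta)}{1-\hat H(z,\theta)}\,d\theta+O(\kappa^n),\qquad\kappa<1 .$$

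Since $h_m^*(1,1)>0$ and $h_m^*(0,m)>0$, the vectors $(a,j)=(1,0)$ and $(0,1)$ are sums of points of the support of $p$. In particular $\mu,\sigma>0$. If $\hat H(z,\theta)=1$ with $|z|\le1$ and $|\theta|\le\pi$, then $z^ae^{ij\theta}=1$ on the whole support, and hence $(z,\theta)=(1,0)$. At this point $\hat H_z=\mu\ne0$.

By compactness and the implicit function theorem, we can choose a small $\theta_0>0$ with the following two properties.

- For $|\theta|\le\theta_0$, the function $1-\hat H$ has exactly one zero $z(\theta)$ in a fixed closed disk of radius greater than 1. This zero is simple, lies inside the disk, and is analytic in $\theta$.
- For $\theta_0\le|\theta|\le\pi$, it has no zeros in some fixed disk of radius greater than 1.

The residue theorem then gives, with a new $\kappa<1$,
$$f(m,n)\alpha_m^{-n}=\frac1{2\pi}\int_{-\theta_0}^{\theta_0}r(\theta)\,z(\theta)^{-n}\,d\theta+O(\kappa^n),\qquad r(\theta)=\frac{\hat N}{z\hat H_z}\bigg|_{z=z(\theta)} .$$
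Here $r(0)=P(\beta,\beta)^2/\mu>0$. Expanding the identity $\hat H(z(\theta),\theta)=1$, and using that $j$ has mean zero, we find
$$\log z(\theta)=\frac{\sigma^2}{2\mu}\,\theta^2+O(\theta^3).$$
Laplace's method [1, Appendix B.6] yields a complete expansion in powers of $n^{-1/2}$. Every second term vanishes, being the integral of an odd function. The leading coefficient is (4).

(b) The coefficients of $H_m^*$ and $PH_m^*$ count all stacks in certain trapezoids. By §2.1, those of total degree at most $D$ are computable in time polynomial in $D$. By (2), the same is true for $H$ and $P$.

Fix a rational $x_1\in(\beta,\beta')$. For $0\le x\le x_1$, truncation at a suitable degree $D=O(N)$ changes $H(x,x)$ and $P(x,x)$ by less than $2^{-N}$. The same holds for the series defining $\mu$ and $\sigma^2$, with $x$ in place of $\beta$. The function $H(x,x)$ is increasing and has a positive derivative at $\beta$. So the root of the truncated equation $H(x,x)=1$, found by bisection, is within $O(2^{-N})$ of $\beta$. This gives $\alpha_m=\beta^{-2}$, and then $C_m$ by (4). The program for a given $m$ contains $x_1$ and the implied constants.

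(c) By (a) with $s=2$, the second difference of $\ln f(m,n)$ in $n$ equals $\frac1{2n^2}+O(n^{-3})$. ∎

This proves Theorem 1 for records. By (1), these include all $m\le5$.

### 4.2. Existence of records

**Proposition 4.2.** *If $k$ and $l$ are tame, then $\alpha_{k+l}>\alpha_k\alpha_l$.*

*Proof.* Put $m=k+l$; we do not assume that $m$ is tame. Triangulations of a $k\times n$ and an $l\times n$ rectangle, placed side by side, form a free stack on $[0,m]$. For the uniform weighting its weight is $\alpha_m^{-n}$. By Lemma 2.2, Lemma 3.1 applies in case (B), with $\varphi=\psi=0$. It gives
$$\sum_nf(k,n)f(l,n)\,\alpha_m^{-n}<\infty .$$
By Proposition 4.1, $f(k,n)f(l,n)\sim C_kC_l(\alpha_k\alpha_l)^n/n$. So the series would diverge if $\alpha_m\le\alpha_k\alpha_l$. ∎

*Proof of Theorem 2.* (a) Let $k$ be the smallest index at which $\max(c_1,\dots,c_M)$ is attained. It is a record, so $c_{2k}>c_k$ by Proposition 4.2. Hence $2k>M$, and $c\ge c_{2k}>c_k\ge c_M$.

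(b) The conjecture gives $f(n,m-1)f(n,m+1)\ge f(n,m)^2$. Taking $n$-th roots, we get $\alpha_{m-1}\alpha_{m+1}\ge\alpha_m^2$, where $\alpha_0=1$. So the numbers $D_m=\log_2(\alpha_m/\alpha_{m-1})$ are nondecreasing, and $D_2>D_1$ because $c_2>c_1$. Since $c_m$ is the mean of $D_1,\dots,D_m$, we have $c_m<D_{m+1}$. Hence $c_m<c_{m+1}$. ∎

## 5. The exact value of $C_2$ (proof of Theorem 3)

Let $m=2$. The only edges which cross the line $x=1$ are rungs, and the triangle adjacent to a rung on either side is uniquely determined. Remove these triangles from a stack counted by $H$ or $P$. What remains is two trapezoids of width 1 with a common side of some length $b$. They have $\binom{a+b}a\binom{d+b}d$ triangulations. With $N=a+d$, we have $N=2b+2$ for $H$ and $N=2b+1$ for $P$.

Comparing coefficients in powers of $1/(1-x)$, we get
$$\sum_{a+d=N}\binom{a+b}a\binom{d+b}d=\binom{N+2b+1}N,\qquad\sum_{a+d=N}ad\binom{a+b}a\binom{d+b}d=(b+1)^2\binom{N+2b+1}{N-2}.$$
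Thus
$$H(x,x)=\frac12\sum_{N\ge2\text{ even}}\binom{2N}Nx^N,\qquad P(x,x)=\sum_{N\text{ odd}}\binom{2N}Nx^N .$$
Moreover, for a given $N$, the conditional mean of $j^2=N^2/4-ad$ under $p$ is
$$\frac{N^2}{2(N+1)}=\frac12\Big(N-1+\frac1{N+1}\Big).$$

Put $\xi=(1-4\beta)^{-1/2}$, $\eta=(1+4\beta)^{-1/2}$ and $\omega=\xi\eta$. The equation $H(\beta,\beta)=1$ reads $\xi+\eta=6$. Together with $\xi^{-2}+\eta^{-2}=2$, it gives $\omega^2+\omega=18$, so $\omega=(\sqrt{73}-1)/2$. We also have $\beta=(\xi^2-\eta^2)/(8\omega^2)$. Therefore
$$P(\beta,\beta)^2=\frac{(\xi-\eta)^2}4=9-\omega,\qquad\mu=\frac{\beta(\xi^3-\eta^3)}4=\frac{105-9\omega}8 .$$
The even part of the Catalan series at $\beta$ is $(\eta^{-1}-\xi^{-1})/(4\beta)=\omega/3$. Hence
$$\sigma^2=\frac14\sum_{N\ge0\text{ even}}\binom{2N}N\beta^N\Big(N-1+\frac1{N+1}\Big)=\mu-\frac34+\frac\omega{12}=\frac{297-25\omega}{24}.$$
So $\mu\sigma^2=(25331-1841\sqrt{73})/128$, and (4) gives Theorem 3. ∎

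As a check, the formula predicts $c(2,375)\approx2.0441$, which is the value computed in [2].

## 6. Strips of width 6 (end of the proof of Theorem 1)

The data we quote do not show that 6 is a record. We prove directly that it is tame.

**Lemma 6.1.** *One has $\alpha_6>6313$, and hence $c_6>2.104$.*

*Proof.* Suppose that $\alpha_6\le6313$, and put $z=1/6313$. Let $e_n$ count the triangulations of the $6\times n$ rectangle which cannot be cut along any of the lines $y=1,\dots,n-1$. Then
$$\sum_{n\ge0}f(6,n)x^n=\frac1{1-\sum_{n\ge1}e_nx^n},$$
and, as in Lemma 2.2, $\sum e_nz^n\le1$. Consider the renewal process, possibly terminating, which starts at 0 and makes a step $n$ with probability $e_nz^n$. It visits $n$ with probability $\rho_n=f(6,n)z^n$.

For $0\le s\le15$, let $F_s$ be the event that it visits both $s$ and $s+50$. Then $\Pr(F_s)=\rho_s\rho_{50}$, and for $1\le t\le15-s$,
$$\Pr(F_s\cap F_{s+t})=\rho_s\,\rho_t\,\rho_{50-t}\,\rho_t\le\rho_s\rho_t^2 .$$
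Bonferroni's inequality gives
$$1\ge\Big(\sum_{s=0}^{15}\rho_s\Big)\Big(\rho_{50}-\sum_{t=1}^{15}\rho_t^2\Big).$$
The exact values in [4, Table 3] give
$$\rho_1=0.146\ldots,\quad\rho_2=0.070\ldots,\quad\rho_3=0.048\ldots,\quad0.03<\rho_n<0.04\quad(4\le n\le15).$$
They also give $f(6,50)>7.33\cdot10^{189}$, whence $\rho_{50}>0.71$. So the right-hand side exceeds $1.62\,(0.71-0.05)>1$, a contradiction. ∎

**Proposition 6.2.** *The width 6 is tame.*

*Proof.* Let $\lambda=c_6/2>1.052$ and $\tau=0.0351$. Put $u_l=2^{-\lambda-\tau A_l}$ and $v_l=2^{-\lambda-\tau B_l}$, where
$$(A_l,B_l)_{l=1}^6=(5,-7),\ (-3,5),\ (0,0),\ (0,0),\ (5,-3),\ (-7,5).$$
For an interval $I$ of width $k$ we have $U_I=2^{-k\lambda-\tau A_I}$ and $V_I=2^{-k\lambda-\tau B_I}$. Up to the reflection of $[0,6]$, which exchanges $A$ and $B$, the values for $k\ge2$ are as follows.

| $I$ | $[0,2]$, $[0,3]$, $[0,4]$, $[2,4]$, $[0,6]$ | $[0,5]$ | $[1,3]$ | $[1,4]$ | $[1,5]$ |
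|---|---|---|---|---|---|
| $(A_I,B_I)$ | $(0,0)$ | $(1,1)$ | $(-\frac12,\frac52)$ | $(\frac13,\frac53)$ | $(2,2)$ |

In particular, $U_{[0,6]}=V_{[0,6]}=\beta_6$.

For $2\le k\le5$, Lemma 2.2 shows that $H_k^*(U_I,V_I)$ is finite as soon as $k\lambda+\tau\min(A_I,B_I)>kc_k/2$. By (1), this holds in all cases:
$$2\lambda-\tau/2>2.08>c_2,\qquad2\lambda>2.104>c_4>c_3,\qquad5\lambda+\tau>5.2951>\tfrac52c_5 .$$

For $k=1$ we have $H_1^*=1/(1-u-v)$, so we need $u_l+v_l<1$. This is clear for $l=3,4$. For the other values of $l$,
$$u_l+v_l<2^{-1.2275}+2^{-0.8063}<0.4271+0.5719<1 .\qquad∎$$

Together with Proposition 4.1, this completes the proof of Theorem 1.

## 7. Strips of arbitrary width (proof of Theorem 4)

We show that, up to a small error, a stack can be traded for two stacks of half the height.

### 7.1. Preparation

For profiles $p\le q$ on an interval $I$ of width $m$, let $S(p,q)$ be the maximum of $\log_2Z(\varphi,\psi)$ over all fronts with $p\le\varphi\le\psi\le q$. Put $S(p,q)=0$ if there are no such fronts. The function $S$ is $\Gamma$-invariant, it does not decrease when the region is enlarged, and $S(0,n)=\log_2f(m,n)$.

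**Lemma 7.1.** *Let $E,E'\ge0$ be integers. Whenever the left-hand sides are defined:*

*(a) $S(p,q+E)+S(q,q'+E')\le S(p,q'+E+E')$;*

*(b) $S(p,q)+E\le S(p,q+E+1)$;*

*(c) $S(p+\ell,q+\ell)\le S(p,q+m+1)$ for every real affine function $\ell$;*

*(d) if an integer point divides $I$ into $I'$ and $I''$, then $S_{I'}(p,q)+S_{I''}(p,q)\le S_I(p,q+2)$.*

*Proof.* Let $\lfloor p\rfloor$ and $\lceil q\rceil$ be the fronts obtained by rounding the values at integers.

(a) Shift the second region up by $E$ and use the supermultiplicativity of $Z$.

(b) Use (a) and the bound $Z(\lceil q\rceil,\lceil q\rceil+E)\ge\binom{2E}E\ge2^E$.

(c) There is $\gamma\in\Gamma$ with $0\le\ell-\gamma\le m+1$ on $I$.

(d) The left-hand side is at most $\log_2Z(\lfloor p\rfloor,\lceil q\rceil)\le S(p-1,q+1)$. ∎

### 7.2. Halving

**Lemma 7.2.** *If $N\ge1$ and $p\le q\le p+N$, then*
$$S(p,q)\le2\,S\big(p/2,\ q/2+O(N^{1-\delta_m})\big).$$

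*Proof.* We use induction on $m$, with $\delta_0=1/2$. By monotonicity, it suffices to prove the bound for $\log_2Z(\varphi,\psi)$, where $p=\varphi$ and $q=\psi$ are fronts. Put $L=\lceil N^{1/3}\rceil$.

*Step 1: blocks.* A stack from $\varphi$ to $\psi$ has at most $2mN$ tiles. Cut it into blocks of $L$ tiles, the last one possibly smaller. We get fronts $\varphi=\varphi_0\le\dots\le\varphi_r=\psi$ with $\varphi_{i+1}\le\varphi_i+L$ and $r=O(N^{2/3})$. Given $\varphi_i$, there are at most $(m!L+1)^{m+1}$ choices for $\varphi_{i+1}$. So for one such sequence,
$$\log_2Z(\varphi,\psi)\le\sum_{i<r}z_i+O(N^{2/3}\log2N),\qquad z_i=\log_2Z(\varphi_i,\varphi_{i+1}).\tag{5}$$

Call an index $i<r$ *flat* if $\varphi_i$ is $L$-flat. Lemma 2.1(a) gives $z_i=O(L)$ for every $i$. If $i$ is not flat, which never happens for $m=1$, then all stacks of this block split along one vertical line by Lemma 2.1(c). We apply the induction hypothesis to the two parts. By Lemma 7.1(b),(d),
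$$z_i\le2S(\varphi_i/2,\ \varphi_{i+1}/2+e_i),\qquad e_i=\begin{cases}O(L)&\text{if $i$ is flat,}\\ O(L^{1-\delta_{m-1}})&\text{otherwise.}\end{cases}\tag{6}$$

*Step 2: runs.* We define $0=i_0<i_1<\dots<i_s=r$ as follows.

- If $i_j$ is flat and $(i_j,i_j+L]$ contains a flat index, let $i_{j+1}$ be the largest such index. We call the $j$-th run *short*.
- Otherwise let $i_{j+1}$ be the next flat index, or $r$ if there is none. We call the run *long*.

For $1\le j\le s-3$ we have $i_{j+2}>i_j+L$, so $s=O(N^{1/3})$. Put $q_j=\varphi_{i_j}$ and $X_j=\sum_{i_j\le i<i_{j+1}}z_i$.

In a long run only the first index can be flat. By (6) and Lemma 7.1(a),
$$\tfrac12X_j\le S\Big(q_j/2,\ q_{j+1}/2+O\big(L+(i_{j+1}-i_j)L^{1-\delta_{m-1}}\big)\Big).\tag{7}$$

In a short run, both $q_j$ and $q_{j+1}$ are $L$-flat. Let $g_j$ be the affine function equal to $q_{j+1}-q_j$ at the ends of $I$. Then $0\le g_j\le L^2$ and $q_{j+1}-q_j=g_j+O(L)$. Since $X_j\le S(q_j,q_{j+1})$, Lemmas 2.1(b) and 7.1(c) show that
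$$X_j\le S\big(p',\ p'+g_j+O(L)\big)\tag{8}$$
for any profile $p'$ within $O(L)$ of an affine function.

*Step 3: sharing the short runs.* Assign independent random signs $\epsilon_j=\pm1$ to the short runs. The squares of $\sum\epsilon_jg_j$ at the two ends of $I$ have total mean at most $2sL^4$. So we can fix the signs in such a way that
$$\Big|\sum\epsilon_jg_j\Big|\le L^2\sqrt{2s}=O(N^{5/6})\quad\text{on } I.$$
Put
$$p_j=\frac12\Big(q_j+\sum_{j'<j,\ j'\text{ short}}\epsilon_{j'}g_{j'}\Big),\qquad Y_j=\begin{cases}\frac12X_j&\text{for a long run,}\\[2pt] \frac{1+\epsilon_j}2X_j&\text{for a short run.}\end{cases}$$

For a long run, the pair $(p_j,p_{j+1})$ differs from $(q_j/2,q_{j+1}/2)$ by a common affine function. For a short run, $p_j$ is within $O(L)$ of an affine function, and $p_{j+1}-p_j=\frac{1+\epsilon_j}2g_j+O(L)$. Hence (7), (8) and Lemma 7.1(c) give integers $E_j\ge0$ such that $p_j\le p_{j+1}+E_j$,
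$$Y_j\le S(p_j,\ p_{j+1}+E_j),\qquad\sum_jE_j=O\big(sL+rL^{1-\delta_{m-1}}\big)=O(N^{1-\delta_m}).$$
We have $p_0=\varphi/2$ and $p_s=\psi/2+O(N^{5/6})$, and $5/6\le1-\delta_m$. So Lemma 7.1(a) yields
$$\sum_jY_j\le S\big(\varphi/2,\ \psi/2+O(N^{1-\delta_m})\big).$$

The same bound holds with all the signs reversed. The two left-hand sides add up to $\sum X_j=\sum z_i$. It remains to use (5) and to absorb its error term by Lemma 7.1(b). ∎

*Proof of Theorem 4.* Write $\delta=\delta_m$. By Lemma 7.2 there is $K$ such that
$$f(m,n')\le f(m,n)^2\qquad\text{whenever}\qquad n'/2+K(n')^{1-\delta}\le n .$$
Starting from a large $n_0=n$, put $n_{j+1}=\lfloor2n_j-2K(2n_j)^{1-\delta}\rfloor$. Then $f(m,n_{j+1})\le f(m,n_j)^2$ and
$$n_{j+1}=2n_j\big(1-O(n_j^{-\delta})\big)\ge\tfrac32n_j .$$
Hence $n_j\ge2^jn\,(1-O(n^{-\delta}))$ uniformly in $j$, and
$$c(m,n_j)\le c(m,n)\big(1+O(n^{-\delta})\big).$$
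Letting $j\to\infty$, we obtain the required bound for large $n$. Small $n$ are covered by increasing $K_m$.

All the constants in this section and in Lemma 2.1 are effective. Finally, $f(m,n)$ is computable in time polynomial in $n$ (§2.1), and it suffices to take $n=O(\varepsilon^{-1/\delta})$. ∎
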